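\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red,linkcolor=black]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}

\title[Duality and Hole Operations]{Connectivity under Duality and Hole Operations of the Regular Maps with Group $\PSL_2(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the orientably regular maps with group $G=\PSL_2(q)$, that is, the generating pairs $(x,y)$ of $G$ with $y^2=1$, under duality and the hole operations
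\[D:(x,y)\mapsto((xy)^{-1},y),\qquad H_j:(x,y)\mapsto(x^j,y).\]
G\'evay and Jones asked when the resulting graph $\mathcal{O}(G)$ is connected, and which invariants separate its components. For $q=p$ in a density-one set of primes we determine the components exactly. Apart from at most three explicit maps, the inner regular maps form one component and the outer regular maps form another. For every large odd prime power, the same description holds for all but a vanishing proportion of the maps. For $q=2^e$, on the other hand, the number of components is asymptotic to $q/2e$.

For the same density-one set of primes, we deduce that any two regular maps with full automorphism group $\PSL_2(p)$ are related by duality, Petrie duality and hole operations. When $p\equiv1\pmod 4$, these operations realize every permutation of the set of such maps.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
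An orientably regular map is a cellular embedding of a graph in a closed oriented surface whose orientation-preserving automorphisms are transitive on directed edges. If these automorphisms form the group $G$, then the map amounts to a pair of generators
\[G=\langle x,y\rangle,\qquad y^2=1,\]
taken up to $\Aut(G)$. The order $m$ of $x$ is the valency, the order $m'$ of $xy$ is the length of the faces, and the map is said to have type $\{m',m\}$. Two classical operations, studied systematically by Wilson \cite{Wilson}, change the map while keeping its group:
\[\begin{split}
&D:(x,y)\mapsto((xy)^{-1},y),\text{ and}\\
&H_j:(x,y)\mapsto(x^j,y),\qquad\gcd(j,m)=1.
\end{split}\]
Duality $D$ exchanges vertices with faces. The hole operation $H_j$ keeps the graph and embeds it anew, usually in a surface of different genus. For $G=A_5$ there are three maps: $D$ takes the dodecahedron to the icosahedron, and $H_2$ takes the icosahedron to the great dodecahedron.

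G\'evay and Jones \cite{GJ} made the orientably regular maps with group $G$ into a graph $\mathcal{O}(G)$, whose edges record these operations. They raised the problem of deciding whether this graph is connected and, if it is not, of finding invariants which distinguish its components. They showed that it is connected for the affine groups $\mathrm{AGL}_1(2^e)$, and that the number of components is unbounded for the alternating and symmetric groups. Their main examples are the groups $\PSL_2(q)$, for which they worked out the graph at several small values of $q$; it is connected, for instance, when $q=5$ or $7$. To our knowledge, the components have not been determined for any infinite family of nonabelian simple groups.

In this paper we take up the problem for $\PSL_2(q)$ with $q$ large. Our method is the one devised by Bourgain, Gamburd and Sarnak \cite{BGS} for the Markoff equation modulo $p$, and we keep their names for its three stages. In their setting a move translates a point within a torus. In ours a move raises it to a power, so that one can reach only the generators of a cyclic subgroup, and there are no nontrivial moves at all when the order is $3$, $4$ or $6$.

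Two things prevent $\mathcal{O}(\PSL_2(q))$ from being connected. The first is the lack of moves just mentioned: a map of type $\{6,6\}$ or $\{4,6\}$ is joined to nothing except its dual. The second is a quadratic obstruction. For every map with this group there is an automorphism of $G$ which inverts $x$ and fixes $y$ \cite{Singerman}. The map is called \emph{inner regular} or \emph{outer regular} according as this automorphism is inner or outer, and G\'evay and Jones observed that this property is constant on components. Our main theorem says that for almost all primes nothing else gets in the way.

\begin{theorem}\label{th:main}
There is a set $\mathcal{N}$ of primes, with $|\mathcal{N}\cap[1,z]|\ll_\epsilon z^\epsilon$ for every $\epsilon>0$, such that for each prime $p\notin\mathcal{N}$ the components of $\mathcal{O}(\PSL_2(p))$ are:
\begin{enumerate}
\item a single map of type $\{6,6\}$, present exactly when $p\equiv\pm1\pmod{12}$;
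\item a dual pair of types $\{4,6\}$ and $\{6,4\}$, present exactly when $p\equiv\pm1\pmod{24}$;
\item the set of all remaining inner regular maps;
\item the set of all remaining outer regular maps.
\end{enumerate}
Thus there are four components if $p\equiv\pm1\pmod{24}$, three if $p\equiv\pm11\pmod{24}$, and two otherwise.
\end{theorem}

The set $\mathcal{N}$ enters only at the last stage of the proof. The earlier stages apply to every large field, and give the following two theorems.

\begin{theorem}\label{th:odd}
Let $q=p^e$ be odd and sufficiently large. Then $\mathcal{O}(\PSL_2(q))$ has a component of inner regular maps and a component of outer regular maps, each with
\[\frac{q^2}{8e}+O_\epsilon(q^{1+\epsilon})\]
vertices. The number of maps outside these two components is $O_\epsilon(q^{1+\epsilon})$, and is $O_\epsilon(q^\epsilon)$ when $q$ is prime.
\end{theorem}

\begin{theorem}\label{th:even}
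Let $q=2^e$ be sufficiently large. The ratio $\tr(xy)/\tr(x)$, taken up to inversion and Galois conjugation, is constant on the components of $\mathcal{O}(\PSL_2(q))$. After discarding $O_\epsilon(q^{1+\epsilon})$ maps, two maps with the same ratio lie in the same component. The total number of components is
\[\frac{q}{2e}+O_\epsilon(q^{\frac12+\epsilon}).\]
\end{theorem}

G\'evay and Jones pose their problem also for the graph $\mathcal{R}(G)$ of regular maps, orientable or not, with \emph{full} automorphism group $G$. Here one has a third operation, Petrie duality $P$, and the answer is simpler.

\begin{theorem}\label{th:regular}
For $p\notin\mathcal{N}$ the graph $\mathcal{R}(\PSL_2(p))$ is connected. If moreover $p\equiv1\pmod4$, then $D$, $P$ and the $H_j$ with $j$ prime to $|\PSL_2(p)|$ generate the full symmetric group on its vertices.
\end{theorem}

\begin{remark}[What is not proved]
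We do not prove that $\mathcal{N}$ is finite, although we expect it to be. For the Markoff equation the corresponding gap was closed by a congruence of Chen \cite{Chen} for the sizes of orbits, and we know of no such congruence for hole operations. For proper prime powers we determine the large components and only bound the small ones.
\end{remark}

\subsection{Trace Coordinates}\label{sub:coordinates}
Throughout, $G=\PSL_2(q)$ with $q=p^e\geq7$. For $g\in G$ let $\tau(g)$ be the square of the trace of a lift of $g$ to $\SL_2(q)$. To a pair $(x,y)$ with $y$ an involution we attach the point
\[(\alpha,\beta)=(\tau(x),\tau(xy)).\]
If $X$ and $Y$ are lifts of $x$ and $y$, then $\tr Y=0$, and Fricke's identity reads $\tr(XYX^{-1}Y^{-1})=\alpha+\beta-2$. The pair is therefore absolutely irreducible exactly when $\alpha+\beta\neq4$. Put
\[\mathcal{S}(q)=\{(\alpha,\beta):\alpha,\beta\text{ are nonzero squares in }\F_q,\ \alpha+\beta\neq4\}.\]

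\begin{proposition}[Macbeath, Dickson]\label{prop:dictionary}
Each point of $\mathcal{S}(q)$ comes from a pair $(x,y)$ in $G$, unique up to conjugation by $\PGL_2(q)$, and every generating pair gives a point of $\mathcal{S}(q)$. The pair attached to a point of $\mathcal{S}(q)$ generates $G$ unless it generates $A_4$, $S_4$ or $A_5$, or both $\alpha$ and $\beta$ lie in a proper subfield of $\F_q$.
\end{proposition}
\begin{proof}
By \cite{Macbeath}, every triple in $\F_q^3$ has the form $(\tr X,\tr Y,\tr XY)$ with $X,Y\in\SL_2(q)$, and an absolutely irreducible pair is determined by its triple up to $\mathrm{GL}_2(q)$-conjugacy. Changing the signs of $X$ and $Y$ accounts for all choices of square roots of $\alpha$ and $\beta$. By Dickson's classification \cite[II.8]{Huppert}, an absolutely irreducible proper subgroup of $G$ is dihedral, or is $A_4$, $S_4$ or $A_5$, or is conjugate into $\PGL_2$ of a proper subfield. In the last case $\tau$ takes its values in that subfield. The dihedral case occurs exactly when $x$ or $xy$ is an involution, that is, when $\alpha\beta=0$.
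\end{proof}

We call a point of $\mathcal{S}(q)$ \emph{generating} if its pair generates $G$. All but $O(q)$ points are generating. Since $\Aut(G)$ is generated by $\PGL_2(q)$ and the field automorphisms, the vertices of $\mathcal{O}(G)$ are the generating points modulo $\mathrm{Gal}(\F_q/\F_p)$.

Let $s^{\pm1}$ be the eigenvalues of $X$, and put $\xi=s^2$, so that $\alpha=2+\xi+\xi^{-1}$. By the Cayley--Hamilton theorem $X^j=U_jX-U_{j-1}I$ with $U_j\in\F_q$. Here $U_j=(s^j-s^{-j})/(s-s^{-1})$ if $\alpha\neq4$, and $U_j=\pm j$ if $\alpha=4$. Hence $\tr(X^jY)=U_j\tr(XY)$. Writing $\alpha_j=2+\xi^j+\xi^{-j}$, we obtain
\begin{equation}\label{eq:moves}
D(\alpha,\beta)=(\beta,\alpha),\qquad
H_j(\alpha,\beta)=\left(\alpha_j,\ \beta\,\frac{4-\alpha_j}{4-\alpha}\right)\quad(\alpha\neq4),
\end{equation}
together with $H_j(4,\beta)=(4,j^2\beta)$ for $p\nmid j$. In particular, when the valency is odd,
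\begin{equation}\label{eq:H2}
H_2(\alpha,\beta)=((\alpha-2)^2,\alpha\beta).
\end{equation}
These moves are reversible, commute with the Galois group, and preserve the subgroup $\langle x,y\rangle$. They partition $\mathcal{S}(q)$ into classes which we call \emph{orbits}. The components of $\mathcal{O}(G)$ are the orbits of generating points, modulo the Galois group.

\subsection{The Sign of a Map}
Let $q$ be odd and let $\chi$ be the quadratic character of $\F_q$. The \emph{sign} of $(\alpha,\beta)\in\mathcal{S}(q)$ is $\chi(4-\alpha-\beta)$. The next lemma is known (see \cite{Singerman}, \cite{CPS} and \cite{GJ}), and we include its short proof.

\begin{lemma}\label{lem:sign}
The sign is constant on orbits. A map is inner regular if and only if its sign is $+1$.
\end{lemma}
\begin{proof}
The quantity $4-\alpha-\beta$ is fixed by $D$ and is multiplied by $U_j^2$ under $H_j$. The matrix $W=XY-YX$ has determinant $2-\tr(XYX^{-1}Y^{-1})=4-\alpha-\beta$. Each of $W$, $WX$ and $WY$ has trace zero, and so is the negative of its adjugate. This gives $WX=X^{-1}W$ and $WY=Y^{-1}W$. Thus the automorphism which inverts $x$ and fixes $y$ is conjugation by $W$, and it is inner exactly when $\det W$ is a square.
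\end{proof}

\subsection{Outline of the Paper}
In Section \ref{sec:charzero} we classify the finite orbits of the moves (\ref{eq:moves}) in characteristic zero. In Section \ref{sec:applications} we deduce Theorem \ref{th:regular} and two corollaries from Theorems \ref{th:main} and \ref{th:odd}; nothing later depends on that section.

The proof proper starts in Section \ref{sec:holes}, which describes the effect of the hole operations by means of a curve in a two-dimensional torus. The endgame (Section \ref{sec:endgame}) combines Weil's bound with a sieve to join all points of large order and equal sign. The middlegame (Section \ref{sec:middlegame}) shows that over a prime field the points left over have very small order. The opening (Section \ref{sec:opening}) lifts their orbits to characteristic zero and completes the proof of Theorem \ref{th:main}. Section \ref{sec:even} treats characteristic two.

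It would be interesting to know whether the description in Theorem \ref{th:main} extends to almost all odd prime powers, and what replaces the sign for groups of higher rank.

\section{Finite Orbits in Characteristic Zero}\label{sec:charzero}
If $\xi\in\mathbb{C}$ is a root of unity of order $m\geq3$, we say that the real number $2+\xi+\xi^{-1}\in(0,4)$ has \emph{order} $m$. The numbers of order $m$ are algebraic integers and form one Galois orbit. The largest of them is $4\cos^2(\pi/m)$, and their mean is $2+2\mu(m)/\varphi(m)$. Those of orders $3$, $4$, $5$ and $6$ are, respectively,
\[1,\qquad2,\qquad\frac{3\pm\sqrt5}{2},\qquad3.\]
Let $\mathcal{T}$ be the set of pairs $(\alpha,\beta)$ of such numbers with $\alpha+\beta\neq4$. The formulas (\ref{eq:moves}) make sense on $\mathcal{T}$ for $j$ prime to the order of $\alpha$, although $H_j(\alpha,\beta)$ usually lies outside $\mathcal{T}$. A subset of $\mathcal{T}$ is \emph{closed} if all of these moves take it into itself. One closed set is
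\[\mathcal{E}=\{(3,3),\ (3,2),\ (2,3)\}.\]

\begin{theorem}\label{th:finiteOrbits}
Let $\Omega\subset\mathcal{T}$ be finite and closed. Then every point of $\Omega$ either lies in $\mathcal{E}$ or can be moved to a point whose coordinates have orders $3$ and $k$, with $k\leq5$.
\end{theorem}
\begin{proof}
We twice use the classical consequence of the arithmetic--geometric mean inequality that the conjugates of a totally positive algebraic integer have mean at least $1$, with equality only for the integer $1$.

The moves commute with Galois conjugation, so we may enlarge $\Omega$ to be Galois stable. They are reversible, so we may then remove $\mathcal{E}$ from $\Omega$. We claim that every remaining point has $\alpha+\beta<4$.

Suppose not, and choose a point of $\Omega$ at which $u=\beta/(4-\alpha)$ is largest. Then $u>1$. A hole operation preserves $u$ and replaces $\alpha$ by any chosen conjugate, so we may assume that $\alpha$ is the smallest of its conjugates. Comparison with the dual point gives
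\[\frac{\alpha+\beta-4}{4-\beta}=\frac{\alpha}{4-\beta}-1\leq u-1=\frac{\alpha+\beta-4}{4-\alpha}.\]
Hence $\beta\leq\alpha$, and so $\alpha>2$. Thus $\alpha-2$ is totally positive, and the order $m$ of $\alpha$ satisfies $2\mu(m)/\varphi(m)\geq1$. This forces $m=6$, so that $\alpha=3$ and $u=\beta$. As $\Omega$ is Galois stable and $u$ is maximal, $\beta$ is the largest of its conjugates. Since $1<\beta\leq3$, its order is $4$, $5$ or $6$. Orders $4$ and $6$ give points of $\mathcal{E}$. If the order is $5$, then by (\ref{eq:H2}) the second coordinate of $H_2(\beta,3)$ is $3\beta=3(3+\sqrt5)/2>4$, so that this point is not in $\mathcal{T}$. This proves the claim.

Now let $(\alpha,\beta)\in\Omega$ have coordinates of orders $m$ and $m'$. By the claim $4-\alpha-\beta$ is totally positive, whence
\[-\frac{2\mu(m)}{\varphi(m)}-\frac{2\mu(m')}{\varphi(m')}\geq1.\]
Each summand equals $1$ for order $3$, equals $1/2$ for order $5$, and is at most $1/3$ otherwise. If one coordinate has order $3$, then all conjugates of the other are less than $3$, so its order is at most $5$. Otherwise $m=m'=5$ and equality holds, so $\alpha+\beta=3$. Then $\alpha\beta=1$, and $H_2(\alpha,\beta)$ has coordinates of orders $5$ and $3$.
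\end{proof}

The second alternative in the theorem corresponds to the Platonic maps and the great dodecahedron.

\section{Applications to Regular Maps}\label{sec:applications}
In this section $G=\PSL_2(p)$ with $p$ a large prime, and we assume Theorems \ref{th:main} and \ref{th:odd}.

For $p\equiv\pm1\pmod7$ there are three Hurwitz maps with group $G$, that is, maps of type $\{3,7\}$ \cite{Macbeath}. They correspond to the points $(\alpha,1)$, where $\alpha=\tau(x)$ for an element $x$ of order $7$. Theorem \ref{th:main} and Lemma \ref{lem:sign} immediately give the following.

\begin{corollary}
Let $p\notin\mathcal{N}$ with $p\equiv\pm1\pmod7$. Two of the three Hurwitz maps with group $G$ are related by duality and hole operations if and only if they have the same value of $\chi(3-\alpha)$. In particular, some two of them are always related.
\end{corollary}

Every residue prime to the valency of a map is represented by an integer prime to $|G|$. The components of $\mathcal{O}(G)$ are therefore the orbits of the permutation group $\Gamma$ generated by $D$ and the $H_j$ with $\gcd(j,|G|)=1$. The next result is a counterpart of the theorem of Meiri and Puder \cite{MeiriPuder} on Markoff triples, though its proof is much easier.

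\begin{proposition}\label{prop:alternating}
Let $\Omega$ be the large component of sign $\chi(-1)$. Then $\Gamma$ contains every $3$-cycle supported on $\Omega$, as well as a cycle of length $(p-1)/2$ supported on $\Omega$.
\end{proposition}
\begin{proof}
Let $L$ be the set of points $(4,\beta)\in\mathcal{S}(p)$. They are generating and have sign $\chi(-1)$. Choose $j\equiv1\pmod{p^2-1}$ which is a primitive root modulo $p$. Then $\pi=H_j$ is a cycle of length $(p-1)/2$ on $L$ and fixes every other point. By Theorem \ref{th:odd}, $L$ is too large to lie in a small component, so $L\subset\Omega$.

The supports $L$ and $DL$ of $\pi$ and $D\pi D$ meet only in $o=(4,4)$. The commutator of these permutations is therefore a $3$-cycle, which moves $o$, another point of $L$, and a point $o'$ of $DL\setminus L$. Join two vertices when some $3$-cycle in $\Gamma$ moves both, and let $B$ be the connected class of $o$ for this relation. The group $\Gamma$ permutes these classes and contains the alternating group on $B$. Since $\pi$ fixes $o'\in B$, it preserves $B$, and so $L\subset B$. Every hole operation preserves $L$, and $D$ fixes $o$. Hence $\Gamma$ preserves $B$, and $B=\Omega$.
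\end{proof}

A vertex of $\mathcal{R}(G)$ is a generating triple of involutions $(r_0,r_1,r_2)$ with $r_0r_2=r_2r_0$, taken up to $\Aut(G)$. Put $x=r_1r_2$ and $y=r_2r_0$. These generate a subgroup of index at most two, hence all of $G$, and conjugation by $r_2$ inverts $x$ and fixes $y$. Conversely, an inner regular pair determines $r_2$ and then the whole triple. This identifies the vertices of $\mathcal{R}(G)$ with the inner regular vertices of $\mathcal{O}(G)$, compatibly with $D$ and $H_j$.

Petrie duality replaces $r_0$ by $r_0r_2$. Lifts of $r_0$, $r_2$ and $r_0r_2$ to $\SL_2(p)$ anticommute, and so form an orthonormal basis of the trace-zero matrices for the quadratic form $\det$. Expanding a lift of $r_1$ in this basis gives
\[\tau(r_1r_2)+\tau(r_1r_0)+\tau(r_1r_0r_2)=4.\]
Thus $P(\alpha,\beta)=(\alpha,4-\alpha-\beta)$.

\begin{proof}[Proof of Theorem \ref{th:regular}]
By Theorem \ref{th:main}, an inner regular map outside the large inner regular component corresponds to $(3,3)$, $(3,2)$ or $D(3,2)$. Now $P(3,3)=(3,-2)$ and $P(3,2)=(3,-1)$. For $p\geq7$ these are not among the three points just listed, so they lie in the large component. Hence $\mathcal{R}(G)$ is connected.

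If $p\equiv1\pmod4$, then the large inner regular component is the set $\Omega$ of Proposition \ref{prop:alternating}. The group generated by $D$, $P$ and the $H_j$ is transitive on $\mathcal{R}(G)$, so the connected classes defined by its $3$-cycles all have the same size. One of them contains $\Omega$, which is more than half of $\mathcal{R}(G)$. There is thus only one class, and the group contains the alternating group. It also contains a cycle of even length $(p-1)/2$, which is an odd permutation.
\end{proof}

Archdeacon, Conder and \v{S}ir\'a\v{n} \cite{ACS} call a regular map \emph{kaleidoscopic with trinity symmetry} if it is isomorphic to its images under $D$, $P$ and all hole operations.

\begin{corollary}
For $p\notin\mathcal{N}$ there is exactly one kaleidoscopic map with trinity symmetry whose automorphism group is a power $G^k$ with $k\geq1$. It has $k=|\mathcal{R}(G)|$.
\end{corollary}
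\begin{proof}
By Hall's lemma \cite{Hall}, regular maps with automorphism group $G^k$ correspond to $k$-element subsets of $\mathcal{R}(G)$. The operations act on such a subset element by element. The map is therefore invariant exactly when the subset is a union of components, and there is only one component.
\end{proof}

\section{Analysis of the Hole Operations}\label{sec:holes}
We now begin the proof of the main theorems. The field $\F_q$ may have any characteristic.

\begin{notation}
Write $\mu_k$ for the group of $k$th roots of unity in $\overline{\F}_q$, and $d(k)$ for the number of divisors of $k$. We use the standard bounds $d(k)\ll_\epsilon k^\epsilon$ and $\varphi(k)\gg_\epsilon k^{1-\epsilon}$ without comment. For $\eta=\pm1$ put
\[n_\eta=\frac{q-\eta}{\gcd(2,q-1)}.\]
If $q$ is odd, exactly one of these two numbers is odd; call it $n=n_{\eta_0}$. If $q$ is even, put $\eta_0=1$ and $n=q-1$. In either case $n$ is odd.
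\end{notation}

A nonzero square $\alpha\in\F_q$ can be written as $(s+s^{-1})^2$ with $s\in\mu_{q-\eta}$ for some $\eta$. The \emph{order} of $\alpha$ is the order of $\xi=s^2$, which divides $n_\eta$. It equals the valency of the corresponding map, except that $\alpha=4$ has order $1$ and valency $p$. For $Q\geq1$,
\begin{equation}\label{eq:smallOrders}
|\{\alpha:\alpha\text{ has order at most }Q\}|\leq d(q^2-1)\,Q.
\end{equation}

The \emph{slope} of a point $(\alpha,\beta)\in\mathcal{S}(q)$ with $\alpha\neq4$ is $u=\beta/(4-\alpha)$. It is neither $0$ nor $1$. Formula (\ref{eq:moves}) may be restated as follows.

\begin{lemma}\label{lem:slope}
If $(\alpha,\beta)\in\mathcal{S}(q)$ has slope $u$, then its images under the hole operations are exactly the points $(\alpha',u(4-\alpha'))$ for which $\alpha'$ has the same order as $\alpha$. \qed
\end{lemma}

We need to know how the order of the second coordinate varies among these points. Write $\alpha=(s_0+s_0^{-1})^2$ with $s_0\in\mu_{q-\eta}$, and $\beta=b^2$ with $b\in\F_q$. Put $c=b/(s_0-s_0^{-1})$, so that
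\[c^2=-u\notin\{0,-1\},\qquad c^q=\eta c.\]
Consider the curve in $\mathbb{G}_m^2$ given by
\begin{equation}\label{eq:curve}
E_c:\quad t+t^{-1}=c(s-s^{-1}).
\end{equation}
At any point of $E_c$ we have $(t+t^{-1})^2=u\left(4-(s+s^{-1})^2\right)$. So if $(s,t)\in E_c$ and $s^2$ has the same order as $s_0^2$, then
\begin{equation}\label{eq:image}
\left((s+s^{-1})^2,\ (t+t^{-1})^2\right)
\end{equation}
is the image of $(\alpha,\beta)$ under a hole operation, and its second coordinate has the same order as $t^2$.

\begin{lemma}\label{lem:curve}
The curve $E_c$ is geometrically irreducible. Its function field over $\overline{\F}_q$ has a place at which $s$ and $t$ have valuations $1$ and $1$, and a place at which they have valuations $1$ and $-1$. In particular, $E_c$ is not a translate of a subtorus.
\end{lemma}
\begin{proof}
A root of $t^2-c(s-s^{-1})t+1$ in $\overline{\F}_q(s)$ would be a unit of $\overline{\F}_q[s^{\pm1}]$, say $\lambda s^k$. Then $\lambda s^k+\lambda^{-1}s^{-k}=cs-cs^{-1}$, which forces $k=\pm1$ and $c^2=-1$. This proves irreducibility. The Newton polygon of the same quadratic at $s=0$ shows that it has roots of valuations $1$ and $-1$ in $\overline{\F}_q((s))$. These give the two places, and show that no nontrivial monomial in $s$ and $t$ is constant on $E_c$.
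\end{proof}

\section{Endgame}\label{sec:endgame}
Define the \emph{cage} $\mathcal{K}(q)$ to be the set of points of $\mathcal{S}(q)$ whose first coordinate has order $n$. We show that a point with a coordinate of large order is joined to the cage, and then, for odd $q$, that the cage meets only one orbit of each sign. Both steps use the same count, which is a form of the sieve in the endgame of \cite{BGS}.

Let $\mathbb{T}_\eta$ be the one-dimensional torus over $\F_q$ on whose geometric points $\overline{\F}_q^{\times}$ Frobenius acts by $s\mapsto s^{\eta q}$. Thus $\mathbb{T}_\eta(\F_q)=\mu_{q-\eta}$.

\begin{lemma}\label{lem:sieve}
Let $Z$ be a smooth, geometrically irreducible affine curve over $\F_q$, of genus $g$ and with $h$ geometric points at infinity. Let $s_i:Z\to\mathbb{T}_{\eta_i}$, for $1\leq i\leq r$, be morphisms over $\F_q$. Suppose that for each prime $\ell$, the functions $s_i$ with $\ell\mid n_{\eta_i}$ are independent modulo $\ell$th powers in $\overline{\F}_q(Z)^\times$. Then for any divisors $m_i$ of $n_{\eta_i}$, the number of points of $Z(\F_q)$ at which each $s_i^2$ has order exactly $m_i$ is
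\[q\prod_{i=1}^r\frac{\varphi(m_i)}{n_{\eta_i}}+O\left((g+h)\sqrt q\,\prod_{i=1}^rd(m_i)\right),\]
with an absolute implied constant.
\end{lemma}
\begin{proof}
Fix divisors $k_i$ of $m_i$, and put $e_i=n_{\eta_i}/k_i$ and $N=\prod e_i$. An element $s\in\mu_{q-\eta_i}$ satisfies $s^{2k_i}=1$ exactly when it is an $e_i$th power in that group. Let $Z'\to Z$ be the pullback of the isogeny of $\prod\mathbb{T}_{\eta_i}$ which raises the $i$th coordinate to the power $e_i$. This is an \'etale cover of degree $N$ over $\F_q$, and the kernel of the isogeny consists of rational points. A point of $Z(\F_q)$ therefore has $N$ rational preimages if $s_i^{2k_i}=1$ there for every $i$, and none otherwise.

The geometric monodromy group of the cover is a subgroup of $\prod\mu_{e_i}$. If it were proper, it would be killed by a character of some prime order $\ell$. By Kummer theory this would give a relation modulo $\ell$th powers among the $s_i$ with $\ell\mid e_i$, contrary to hypothesis. So $Z'$ is geometrically irreducible.

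The cover is Galois of degree prime to $p$, hence tame. The genus $g'$ of $Z'$ and its number $h'$ of points at infinity thus satisfy $2g'-2+h'=N(2g-2+h)$. Weil's bound gives $|Z'(\F_q)|=q+O(N(g+h)\sqrt q)$. The number of points of $Z(\F_q)$ at which every $s_i^{2k_i}=1$ is therefore
\[q\prod_{i=1}^r\frac{k_i}{n_{\eta_i}}+O((g+h)\sqrt q).\]
M\"obius inversion in each $k_i$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:endgame}
Let $\delta>0$, and let $q$ be sufficiently large in terms of $\delta$. If $(\alpha,\beta)\in\mathcal{S}(q)$ and $\alpha$ has order $m\geq q^{\frac12+\delta}$, then $DH_j(\alpha,\beta)\in\mathcal{K}(q)$ for some $j$.
\end{proposition}
\begin{proof}
Since $c^q=\eta c$, the curve (\ref{eq:curve}) is stable under $(s,t)\mapsto(s^{\eta q},t^{\eta_0q})$. It is therefore defined over $\F_q$ as a curve in $\mathbb{T}_\eta\times\mathbb{T}_{\eta_0}$. Let $Z$ be its normalization. As $E_c$ has bidegree $(2,2)$, the quantity $g+h$ is bounded.

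If $s^it^k$ is an $\ell$th power, then $\ell$ divides $i+k$ and $i-k$ by Lemma \ref{lem:curve}. So $s$ and $t$ are independent modulo $\ell$th powers for odd $\ell$. For $\ell=2$ the hypothesis of Lemma \ref{lem:sieve} does not involve $t$, because $n$ is odd, and $s$ is not a square because it has a simple zero. The number of rational points at which $s^2$ has order $m$ and $t^2$ has order $n$ is consequently
\[q\,\frac{\varphi(m)\varphi(n)}{n_\eta\,n}+O\left(d(m)d(n)\sqrt q\right).\]
The main term is $\gg_\delta q^{\frac12+\frac{2\delta}3}$ and the error is $\ll_\delta q^{\frac12+\frac\delta3}$, so such a point exists. The corresponding point (\ref{eq:image}) has second coordinate of order $n$.
\end{proof}

\begin{corollary}\label{cor:leftover}
The orbits in $\mathcal{S}(q)$ which do not meet the cage contain $O_\epsilon(q^{1+\epsilon})$ points in total, and there are $O_\epsilon(q^{\frac12+\epsilon})$ of them.
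\end{corollary}
\begin{proof}
Put $Q=q^{\frac12+\delta}$. By Proposition \ref{prop:endgame} and duality, both coordinates of every point in such an orbit have order less than $Q$. The first bound follows from (\ref{eq:smallOrders}). For the second, fix one element of each order. By Lemma \ref{lem:slope}, every orbit contains a point whose first coordinate is one of these elements. There are thus at most $d(q^2-1)^2Q$ orbits which miss the cage.
\end{proof}

\subsection{Connectivity of the Cage}
\begin{proposition}\label{prop:cage}
Let $q$ be odd and sufficiently large. Then any two points of $\mathcal{K}(q)$ with the same sign lie in the same orbit.
\end{proposition}
\begin{proof}
Let the points have sign $\sigma$ and slopes $u$ and $u'$. By Lemma \ref{lem:slope} we may assume that $u\neq u'$. If $\alpha=(s+s^{-1})^2$ has order $n$, then $\alpha-4=(s-s^{-1})^2$ has quadratic character $\eta_0$. From $\beta=-u(\alpha-4)$ and $4-\alpha-\beta=(u-1)(\alpha-4)$ we obtain
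\[\chi(-u)=\chi(-u')=\eta_0,\qquad\chi(u-1)=\chi(u'-1)=\eta_0\sigma.\]
Fix $\omega\in\F_q$ with $\chi(\omega)=\eta_0$, and a square root $\theta$ of $\omega$, so that $\theta^q=\eta_0\theta$. We can then choose $\lambda,\lambda',\nu\in\F_q^\times$ with
\[\lambda^2=-\frac u\omega,\qquad\lambda'^2=-\frac{u'}\omega,\qquad\nu^2=\frac{u-1}{u'-1}.\]
The existence of $\nu$ is the only place where we use that the signs agree.

For a parameter $v$, consider the points
\[A_v=\left(\frac{4v(1-u)}{1-uv},\ \frac{4u(1-v)}{1-uv}\right),\qquad
A'_v=\left(\frac{4v(1-u')}{1-u'v},\ \frac{4u'(1-v)}{1-u'v}\right).\]
They have slopes $u$ and $u'$, while $DA_v$ and $DA'_v$ both have slope $v$. It suffices to find $v\in\F_q$ for which all four coordinates have order $n$. Indeed, Lemma \ref{lem:slope} then joins the first given point to $A_v$, joins $DA_v$ to $DA'_v$, and joins $A'_v$ to the second given point.

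Let $Z$ be the curve over $\F_q$ defined by $y_1y_2y_3y_4\neq0$ and
\[\begin{aligned}
-v&=\omega y_1^2,&\qquad v-1&=(u-1)y_2^2,\\
1-uv&=\omega(u-1)y_3^2,&\qquad1-u'v&=\omega(u'-1)y_4^2.
\end{aligned}\]
The four values $0$, $1$, $1/u$ and $1/u'$ are distinct. Hence $Z$ is a geometrically irreducible \'etale cover of degree $16$ of the $v$-line with these values removed, and $g+h$ is bounded. Define functions on $Z$ by
\[s=\frac{y_1+y_2/\theta}{y_3},\quad t=\frac{\lambda y_2+1/\theta}{y_3},\quad
s'=\frac{y_1+\nu y_2/\theta}{y_4},\quad t'=\frac{\lambda'\nu y_2+1/\theta}{y_4}.\]
The equations of $Z$ give
\[y_1^2-\frac{y_2^2}\omega=\lambda^2y_2^2-\frac1\omega=y_3^2,\qquad
y_1^2-\frac{\nu^2y_2^2}\omega=\lambda'^2\nu^2y_2^2-\frac1\omega=y_4^2.\]
So replacing $\theta$ by $-\theta$ inverts each of the four functions. They are therefore morphisms $Z\to\mathbb{T}_{\eta_0}$ defined over $\F_q$. Moreover $s+s^{-1}=2y_1/y_3$ and $t+t^{-1}=2\lambda y_2/y_3$, and similarly for $s'$ and $t'$. Substitution yields
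\[A_v=\left((s+s^{-1})^2,(t+t^{-1})^2\right),\qquad A'_v=\left((s'+s'^{-1})^2,(t'+t'^{-1})^2\right).\]

It remains to check the hypothesis of Lemma \ref{lem:sieve}, which concerns only odd $\ell$. At a place above $v=1/u$, the function $y_3$ is a uniformizer and $y_1,y_2,y_4$ are units. There $s'^{\pm1}$ and $t'^{\pm1}$ are regular, so $s'$ and $t'$ are units. On the other hand $s+s^{-1}$ and $t+t^{-1}$ have simple poles, so $s$ and $t$ have valuations $\pm1$. The automorphism $y_1\mapsto-y_1$ permutes these places, fixes $t$, and sends $s$ to $-s^{-1}$. Thus the valuations of $s$ and $t$ are equal at one such place and opposite at another. If $s^it^ks'^{i'}t'^{k'}$ is an $\ell$th power, it follows that $\ell$ divides $i\pm k$, and hence both $i$ and $k$. The places above $v=1/u'$ show in the same way that $\ell$ divides $i'$ and $k'$.

By Lemma \ref{lem:sieve}, the number of points of $Z(\F_q)$ at which all four coordinates have order $n$ is
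\[q\left(\frac{\varphi(n)}n\right)^4+O\left(d(n)^4\sqrt q\right),\]
which is positive for large $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:odd}, except for the bound for primes]
For each $k\neq0$ the equation $a^2+b^2=k$ has $q-\chi(-1)$ solutions in $\F_q$. Hence $\mathcal{S}(q)$ has $q^2/8+O(q)$ points of each sign. By Lemma \ref{lem:sign}, Corollary \ref{cor:leftover} and Proposition \ref{prop:cage}, all but $O_\epsilon(q^{1+\epsilon})$ of the points of a given sign lie in a single orbit, namely the one which meets the cage. This orbit is Galois stable. It consists of generating points, since only $O(q)$ points are not generating. Finally, all but $O(q)$ points have exactly $e$ Galois conjugates.
\end{proof}

\section{Middlegame}\label{sec:middlegame}
In this section and the next, $q=p$ is a large prime. We use the following theorem of Corvaja and Zannier, as in the middlegame of \cite{BGS}.

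\begin{theorem}[\cite{CZ}, Corollary 2]\label{th:CZ}
Let $E\subset\mathbb{G}_m^2$ be a geometrically irreducible curve in characteristic $p$ which is not a translate of a subtorus. Let $(d_1,d_2)$ be its bidegree, and let $\chi_E=2g-2+h$, where $g$ is its genus and $h$ its number of places at infinity. Then for $m_1$ and $m_2$ prime to $p$,
\[|E\cap(\mu_{m_1}\times\mu_{m_2})|\leq\max\left(3\left(2m_1m_2d_1d_2\chi_E\right)^{\frac13},\ \frac{12\,m_1m_2d_1d_2}p\right).\]
\end{theorem}

\begin{proposition}\label{prop:middlegame}
There is an absolute constant $C$ with the following property. Let $p$ be sufficiently large, and let $\Omega\subset\mathcal{S}(p)$ be an orbit which does not meet the cage. Then every coordinate of every point of $\Omega$ has order at least $3$ and at most
\[M_p=C\,d(p^2-1)^4.\]
\end{proposition}
\begin{proof}
The images $(4,j^2\beta)$ of a point $(4,\beta)$ have every nonzero square as second coordinate, including those of order $n$. So no point of $\Omega$ has a coordinate equal to $4$, which is the only element of order $1$. Order $2$ would correspond to the excluded value $0$.

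Let $m$ be the largest order of a coordinate in $\Omega$. By duality it is the order of $\alpha$ for some $(\alpha,\beta)\in\Omega$. Proposition \ref{prop:endgame} with $\delta=1/4$ gives $m<p^{3/4}$. Let $E_c$ be the curve (\ref{eq:curve}) attached to this point. There are at least $\varphi(m)$ values of $s$ for which $s^2$ has order $m$. For each of them choose $t$ with $(s,t)\in E_c$. The point (\ref{eq:image}) lies in $\Omega$, so $t^2$ has some order $m'\leq m$ dividing $p^2-1$, and $(s,t)\in\mu_{2m}\times\mu_{2m'}$.

By Lemma \ref{lem:curve}, Theorem \ref{th:CZ} applies to $E_c$, with $d_1=d_2=2$ and $\chi_E$ bounded. For each $m'$ the number of such points is therefore
\[\ll m^{\frac23}+\frac{m^2}p\ll m^{\frac23}.\]
Summing over $m'$ gives $\varphi(m)\ll d(p^2-1)\,m^{2/3}$. Since $\varphi(m)\gg m^{11/12}$, we conclude that $m^{1/4}\ll d(p^2-1)$.
\end{proof}

By (\ref{eq:smallOrders}), the orbits which miss the cage contain at most $(d(p^2-1)M_p)^2\ll_\epsilon p^\epsilon$ points in total. This completes the proof of Theorem \ref{th:odd}.

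\section{Opening}\label{sec:opening}
We are left with orbits all of whose coordinates have small order. Following \cite{BGS}, we lift the coordinates to cyclotomic integers and bound norms. We lift the whole orbit, checking one edge at a time, and compare the result with the list of finite orbits in characteristic zero, as Kingsbury-Neuschotz does for the four-times punctured sphere in \cite[Section 9.1]{KN}. The exceptional primes are then counted as divisors of these norms, in the manner of \cite{CKSZ}.

\subsection{Lifting an Orbit}
For $M\geq3$, consider the algebraic integers
\begin{equation}\label{eq:R}
R=\beta'(4-\alpha)-\beta(4-\alpha'),
\end{equation}
where $\alpha,\alpha',\beta,\beta'$ are real numbers of orders between $3$ and $M$ in the sense of Section \ref{sec:charzero}, and $\alpha$ and $\alpha'$ have the same order. Let $\mathcal{N}(M)$ be the set of primes which divide the norm of some nonzero $R$.

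\begin{lemma}\label{lem:badPrimes}
We have $|\mathcal{N}(M)|\leq4M^{11}$.
\end{lemma}
\begin{proof}
There are at most $M^2$ roots of unity of order at most $M$, and so at most $M^8$ numbers $R$. Each has degree at most $M^3$. Both terms of (\ref{eq:R}) lie in $[0,16]$ under every embedding, so the norm of $R$ is at most $16^{M^3}$ in absolute value. A nonzero norm thus has at most $4M^3$ prime factors.
\end{proof}

\begin{proposition}\label{prop:opening}
Let $p\geq7$ with $p\notin\mathcal{N}(M)$. Let $\Omega\subset\mathcal{S}(p)$ be an orbit of generating points, all of whose coordinates have orders between $3$ and $M$. Then $\Omega$ is $\{(3,3)\}$ or $\{(3,2),(2,3)\}$.
\end{proposition}
\begin{proof}
Fix a reduction map from the ring of all algebraic integers onto $\overline{\F}_p$. It restricts to an isomorphism on the roots of unity of order prime to $p$. Lift a coordinate $\alpha=2+\xi+\xi^{-1}$ to $\tilde\alpha=2+\tilde\xi+\tilde\xi^{-1}$, where $\tilde\xi$ is the root of unity corresponding to $\xi$. This is independent of the choice between $\xi$ and $\xi^{-1}$, and it preserves orders. Since $\alpha+\beta\neq4$ implies $\tilde\alpha+\tilde\beta\neq4$, we obtain a finite set $\tilde\Omega\subset\mathcal{T}$. It is clearly stable under $D$.

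Suppose that $(\alpha',\beta')=H_j(\alpha,\beta)$ in $\Omega$. Then $\tilde\alpha'=2+\tilde\xi^j+\tilde\xi^{-j}$. By (\ref{eq:moves}), the number
\[R=\tilde\beta'(4-\tilde\alpha)-\tilde\beta(4-\tilde\alpha')\]
reduces to zero, so $p$ divides its norm. As $p\notin\mathcal{N}(M)$, we must have $R=0$. This says that $(\tilde\alpha',\tilde\beta')=H_j(\tilde\alpha,\tilde\beta)$. Hence $\tilde\Omega$ is closed.

If $\tilde\Omega$ contained a point with coordinates of orders $3$ and $k\leq5$, then so would $\Omega$. The group $G$ would then be a quotient of the $(2,3,k)$ triangle group, which has order at most $60$. This is impossible for $p\geq7$. Theorem \ref{th:finiteOrbits} now gives $\tilde\Omega\subset\mathcal{E}$.
\end{proof}

\subsection{Completing the Proof of the Main Theorem}
\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\mathcal{N}$ consist of the finitely many primes which are too small for the preceding results, together with the primes $p$ for which $p\in\mathcal{N}(M_p)$. For $p\leq z$ we have $M_p\leq M$, where $M\ll_\epsilon z^{\epsilon/11}$. The sets $\mathcal{N}(M)$ increase with $M$, so Lemma \ref{lem:badPrimes} gives $|\mathcal{N}\cap[1,z]|\ll_\epsilon z^\epsilon$.

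Let $p\notin\mathcal{N}$. The components of $\mathcal{O}(\PSL_2(p))$ are the orbits of generating points. By Section \ref{sec:endgame} exactly two of them meet the cage, one inner regular and one outer regular. By Propositions \ref{prop:middlegame} and \ref{prop:opening}, any other is $\{(3,3)\}$ or $\{(3,2),(2,3)\}$.

The first of these sets lies in $\mathcal{S}(p)$ exactly when $3$ is a square, that is, when $p\equiv\pm1\pmod{12}$. The second does so exactly when $2$ and $3$ are both squares, that is, when $p\equiv\pm1\pmod{24}$. The elements $2$ and $3$ have orders $4$ and $6$, so the hole operations fix these points, and each set is a whole orbit. Their points are generating by Proposition \ref{prop:dictionary}, because $A_4$, $S_4$ and $A_5$ have no element of order $6$.
\end{proof}

\section{Modifications in Characteristic Two}\label{sec:even}
When $q$ is even every element of $\F_q$ is a square, and the sign disappears. A much finer invariant takes its place.

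\begin{proof}[Proof of Theorem \ref{th:even}]
Since $4=0$, the slope of $(\alpha,\beta)$ is $u=\beta/\alpha$. This is the square of $\tr(xy)/\tr(x)$, and so is Galois conjugate to that ratio. Hole operations preserve $u$ and duality inverts it, which proves the first assertion.

For each $u\in\F_q\setminus\{0,1\}$, the cage contains the points $(\alpha,u\alpha)$ with $\alpha$ of order $q-1$, and by Lemma \ref{lem:slope} these lie in one orbit. They are generating by Proposition \ref{prop:dictionary}: we have $q-1>5$, and an element of a proper subfield has order at most $\sqrt q+1$. The orbits which meet the cage therefore correspond bijectively to the sets $\{u,u^{-1}\}$. Proposition \ref{prop:endgame} and Corollary \ref{cor:leftover} were proved in every characteristic. So the other orbits contain $O_\epsilon(q^{1+\epsilon})$ points and number $O_\epsilon(q^{\frac12+\epsilon})$. This proves the second assertion.

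It remains to count the orbits on $\F_q\setminus\{0,1\}$ of the group of order $2e$ generated by Frobenius and inversion. A point fixed by a nonidentity element is also fixed by its inverse, and so satisfies a nontrivial equation $u^{2^i}=u^{\pm1}$ with $0\leq i\leq e/2$. Each nonidentity element thus has at most $\sqrt q+1$ fixed points. By Burnside's lemma there are $q/2e+O(\sqrt q)$ orbits, and the theorem follows.
\end{proof}

\end{document}
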